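\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linktoc=all,linkcolor=blue]{hyperref}

\newenvironment{annotacia}{\centerline{\sc Abstract}\vspace{2mm}\narrower\narrower\sf}{\par}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}

\newcommand{\e}{\mathfrak{e}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\trR}{\mathrm{Tr}_{R}\,}
\newcommand{\TrR}[1]{\mathrm{Tr}_{R(#1)}}
\newcommand{\Mb}[1]{M_{\overline{#1}}}
\newcommand{\Mp}[1]{M^{\overline{#1}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Proof}{\noindent{\bf Proof.}~}
\newcommand{\Endproof}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\textbf{Duality of Wedge Powers and the Cayley--Hamilton\\[5pt]
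Theorem for Orthogonal Quantum Matrix Algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\begin{annotacia}
\noindent
We give a short proof of the Cayley--Hamilton theorem of Ogievetsky and Pyatov for the quantum
matrix algebras of the orthogonal type $O(k)$. The wedge powers of the quantum matrix and their
transposes solve a linear recursion which is invariant under the reflection $i\mapsto k-i$.
Uniqueness of the solution gives a duality between complementary degrees. In the middle degree this
duality is the Cayley--Hamilton identity, in each of the cases $O^+(2\ell)$, $O^-(2\ell)$ and
$O(2\ell-1)$. The reciprocal relations and the rank-one property of the top antisymmetrizer are not
used; both follow from the same duality.
\end{annotacia}

\tableofcontents
\bigskip

\section{Introduction}\label{sec1}

The generators of a quantum matrix (QM-) algebra form a square matrix $M$, and its quadratic
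relations are written in terms of a compatible pair $\{R,F\}$ of Yang--Baxter matrices. The notion
goes back to \cite{Hl,IOP1}. It covers both the quantized function algebras \cite{FRT} and the
reflection equation algebras \cite{KS}. Although the entries of $M$ do not commute, one can define
powers of $M$ and a commutative subalgebra of invariants, and then ask for a Cayley--Hamilton
identity.

The answer depends on the quotient of the braid group algebra that $R$ represents. For the Hecke
algebras it was found in \cite{GPS,IOP1} (type $GL(m)$) and \cite{GPS2} (type $GL(m|n)$). The case
of the Birman--Murakami--Wenzl (BMW) algebras \cite{BW,M1} was taken up by Ogievetsky and Pyatov in
the preprint \cite{OP}. They worked out the general theory in \cite{OP-BMW}, the symplectic case in
\cite{OP-SpCH} and the orthogonal case in \cite{OP-reciprocal,OP-ortho}. The standard $O(3)$ example
is checked in components in \cite{OP-examples}. Related identities for the standard quantum groups
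appear in \cite{Mudr}.

Our subject is the main result of \cite{OP-ortho}, theorems 4.4 and 4.5 of that paper. The proof
given there, which is the only one known to us, starts from two recursions for the wedge powers of
$M$ \cite{OP-BMW} and their solution \cite{OP-SpCH}. A block matrix recursion is then iterated
downwards from the top degree. This produces an identity with double sums, whose two blocks are
resummed separately for each parity of $k$. Finally, the outcome is factorized by means of the
reciprocal relations, which are proved in \cite{OP-reciprocal} through a study of rank-one
projectors.

\medskip
We replace the downward iteration, the resummations and the separate proof of the reciprocal
relations by one symmetry argument. For a classical orthogonal matrix, the Hodge star identifies the
actions on $\Lambda^iV$ and $\Lambda^{k-i}V$ up to the determinant. We do not construct a quantum
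Hodge star. Instead, we write the recursion for the wedge powers in a form which the reflection
$i\mapsto k-i$ visibly preserves. By the height condition, the reflected sequence starts from zero,
just as the original one does. Such a solution is determined by a single initial value, so the two
sequences are proportional. The scalar part of this statement is the set of reciprocal relations.
Its matrix part, at the centre of the reflection, is the Cayley--Hamilton identity.

Several ingredients are due to Ogievetsky and Pyatov. Our relations (\ref{A})--(\ref{C}) are a
rearrangement of their recursions (\cite{OP-BMW}, lemma 5.1). Our lemma \ref{lem-solution} is a
compact form of their solution (\cite{OP-SpCH}, section 4.1). The idea of reading the recursion from
the top degree is present in \cite{OP-ortho}. Generating series similar to ours are used for the
affine Kauffman category by Savage and Webster \cite{SW}. What we add is the symmetric form of the
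recursion and the uniqueness argument. None of the results just listed is assumed: the only facts we
quote are the properties of BMW algebras and numerical Yang--Baxter matrices stated in section
\ref{sec2}.

The theorems concern the QM-algebra extended by the inverse of the contraction $g$, and we work in
that algebra throughout. Thus we obtain the theorems in full, but the reciprocal relations, which
\cite{OP-reciprocal} proves before extension, are recovered only after it. The spectral
parameterization, the second topic of \cite{OP-ortho}, is not revisited.

\medskip
The plan of the text is the following. Section \ref{sec2} fixes the notation and the hypotheses.
In section \ref{sec3} we recall the QM-algebra and derive the relations among three operators on its
matrix powers. Section \ref{sec4} contains the recursion (subsection \ref{subsec4.1}), the duality
(subsection \ref{subsec4.2}) and the solution of the recursion (subsection \ref{subsec4.3}). The
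Cayley--Hamilton identities, theorems \ref{th-even} and \ref{th-odd}, are read off in the last two
subsections.

\section{Yang--Baxter matrices}\label{sec2}

This section lists the standard facts that we use. Proofs are given in \cite{OP-BMW}, sections 2
and 3, and in \cite{IOP3}.

\medskip
Fix an integer $k\geq 2$ and complex parameters $q$, $\mu$ such that
\begin{equation}\label{param}
q\neq 0,\qquad q^{2i}\neq 1\quad (1\leq i\leq k),\qquad q^{k+2}\neq -1,\qquad \mu=q^{1-k}.
\end{equation}
These are exactly the restrictions imposed in \cite{OP-ortho}. Put
\[
\lambda:=q-q^{-1},\qquad i_q:=\frac{q^i-q^{-i}}{\lambda},\qquad
\eta:=\frac{(q-\mu)(q^{-1}+\mu)}{\mu\lambda}=1+(k-1)_q,\qquad \theta_i:=q^i+q^{k-i}.
\]
By (\ref{param}), $\eta\neq 0$ and $\theta_i\neq0$ for $-1\leq i\leq k+1$. One has
\begin{equation}\label{theta}
\theta_{k-i}=\theta_i,\qquad
\lambda q^{k-i}=\theta_{i-1}-q^{-1}\theta_i=q\theta_i-\theta_{i+1},\qquad
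\lambda q^{i}=\theta_{i+1}-q^{-1}\theta_i,
\end{equation}
and, in particular, $\theta_{i+1}+\theta_{i-1}=(q+q^{-1})\theta_i$.

The BMW algebra $\cW_n=\cW_n(q,\mu)$ is a quotient of the group algebra of the braid group with the
Artin generators $\sigma_1,\dots,\sigma_{n-1}$. It contains elements $\kappa_i$, and for
$\varepsilon=\pm1$
\begin{gather}
\sigma_i-\sigma_i^{-1}=\lambda(1-\kappa_i),\qquad \sigma_i\kappa_i=\kappa_i\sigma_i=\mu\kappa_i,
\qquad \kappa_i^2=\eta\kappa_i,\qquad \kappa_i\kappa_{i\pm1}\kappa_i=\kappa_i,\label{bmw1}\\
\kappa_i\sigma_{i\pm1}^{\varepsilon}=\kappa_i\kappa_{i\pm1}\sigma_i^{-\varepsilon},\qquad
\sigma_{i\pm1}^{\varepsilon}\kappa_i=\sigma_i^{-\varepsilon}\kappa_{i\pm1}\kappa_i.\label{bmw2}
\end{gather}
We write $\alpha^{\uparrow p}$ for the image of $\alpha$ under the shift
$\sigma_i\mapsto\sigma_{i+p}$. The {\em $q$-antisymmetrizers} $a^{(i)}\in\cW_i$, $1\leq i\leq k$,
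are the idempotents given by $a^{(1)}=1$ and
\begin{equation}\label{antisym}
(i+1)_q\,a^{(i+1)}=a^{(i)\uparrow1}
\Bigl(q^i-i_q\,\sigma_1-\frac{\lambda q^i\,i_q}{\theta_i}\,\kappa_1\Bigr)a^{(i)\uparrow1}.
\end{equation}
This is the formula of \cite{OP-BMW}, section 2.4, at $\mu=q^{1-k}$.

\medskip
Let $V$ be a finite dimensional complex space and $I:={\rm Id}_V$. For $Y\in{\rm End}(V^{\otimes2})$,
the symbol $Y_i$ denotes $Y$ acting in the factors $i$, $i+1$ of a tensor power of $V$. Let $R$ be a
strict skew invertible Yang--Baxter matrix of the BMW type. Thus $\sigma_i\mapsto R_i$ defines
representations $\rho_R$ of the algebras $\cW_n$; we put $K:=\rho_R(\kappa_1)$. Let $F$ be a strict
skew invertible Yang--Baxter matrix {\em compatible} with $R$, that is,
\begin{equation}\label{twist}
R_1F_2F_1=F_2F_1R_2,\qquad R_2F_1F_2=F_1F_2R_1 .
\end{equation}
The skew invertibility supplies an invertible matrix $D_R$ and the {\em $R$-trace}
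$\trR Y:={\rm Tr}(D_RY)$. The $R$-trace over the factors $i,j,\dots$ is denoted by $\TrR{i,j,\dots}$.
For any matrix $Y$ with entries in a vector space,
\begin{gather}
[R,\,D_R\otimes D_R]=0,\qquad \TrR{2}\bigl(F_1Y_1F_1^{-1}\bigr)=I\,\trR Y,\label{tr1}\\
\TrR{2}R_1=I,\qquad \TrR{2}K_1=\mu I,\qquad \trR I=\mu\eta,\qquad {\rm rk}\,K=1.\label{tr2}
\end{gather}

The matrix $R$ has {\em height $k$} if $\rho_R(a^{(i)})\neq0$ for $i\leq k$, while
\begin{equation}\label{height}
\mbox{\em $\rho_R$ annihilates the right hand side of (\ref{antisym}) for $i=k$.}
\end{equation}
For $(k+1)_q\neq0$ this says that $\rho_R(a^{(k+1)})=0$. The form (\ref{height}), taken from
\cite{OP-reciprocal}, also covers the case $(k+1)_q=0$. The matrix $R$ is of the {\em orthogonal type
$O(k)$} if, in addition, ${\rm rk}\,\rho_R(a^{(k)})=1$. From now on we assume (\ref{param}) and
(\ref{height}). The condition on the rank will not be needed.

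\section{Quantum matrix algebra and its matrix powers}\label{sec3}

In subsection \ref{subsec3.1} we recall the objects which enter the Cayley--Hamilton identities. In
subsection \ref{subsec3.2} we show that the multiplication by $M$ and a certain transposition obey a
few simple relations. The height condition plays no role in this section.

\subsection{Characteristic subalgebra}\label{subsec3.1}

The {\em QM-algebra} $\cM(R,F)$ is generated by the entries of a matrix $M$ of size $\dim V$, subject
to the relations
\begin{equation}\label{qma}
R_i\Mb{i}\Mb{i+1}=\Mb{i}\Mb{i+1}R_i,\qquad\mbox{where}\quad
\Mb{1}:=M_1,\quad \Mb{i+1}:=F_i\Mb{i}F_i^{-1}.
\end{equation}
For $\alpha\in\cW_n$, $n\geq1$, define a matrix and its $R$-trace by
\[
M^{\alpha}:=\TrR{2,\dots,n}\bigl(\Mb{1}\cdots\Mb{n}\,\rho_R(\alpha)\bigr),\qquad
\ch(\alpha):=\trR M^\alpha .
\]
The {\em contraction} and the {\em elementary sums} are
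\[
g:=\eta^{-1}\ch(\kappa_1),\qquad \e_0:=1,\qquad \e_i:=\ch(a^{(i)})\quad(1\leq i\leq k).
\]
The next lemma is standard \cite{IOP1,OP-BMW}; we include its proof for completeness. In it, $N_{\overline2}:=F_1N_1F_1^{-1}$ for any matrix $N$.

\begin{lem}\label{lem-rules}
Let $\alpha\in\cW_n$ and $\beta\in\cW_m$. Then
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\rm(a)] $M^{\alpha\beta^{\uparrow1}}=M^{\beta^{\uparrow1}\alpha}$ if $m=n-1$, and
$\ch(\alpha\beta)=\ch(\beta\alpha)$ if $m=n$;
\item[\rm(b)] $M^{\alpha\beta^{\uparrow n}}=M^\alpha\,\ch(\beta)$;
\item[\rm(c)] $M^{\alpha^{\uparrow1}\zeta}=M_1\TrR{2}\bigl((M^\alpha)_{\overline2}\,\rho_R(\zeta)\bigr)$
for $\zeta\in\cW_2$;
\item[\rm(d)] $M^{\kappa_1}=\mu^{-1}Ig$.
\end{enumerate}
\end{lem}

\Proof By (\ref{twist}) and the braid relation, $R_i$ and $F_i$ commute with $\Mb{j}$ for
$j\neq i,i+1$. Hence $\Mb{1}\cdots\Mb{n}$ commutes with $\rho_R(\cW_n)$. Together with the first
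equality in (\ref{tr1}), this gives (a).

Put $Y^{[p]}:=\Mb{p+1}\cdots\Mb{p+n}\,\rho_R(\alpha^{\uparrow p})$. The conjugation by
$\Phi_{p+n}$, where $\Phi_s:=F_1\cdots F_s$, raises all indices in this product by one. So it sends
$Y^{[p]}$ to $Y^{[p+1]}$. By the second equality in (\ref{tr1}),
\[
\TrR{s+1}\bigl(\Phi_sY\Phi_s^{-1}\bigr)=\Phi_{s-1}\bigl(\TrR{s}Y\bigr)\Phi_{s-1}^{-1}
\]
for any $Y$ acting in the first $s$ factors. Using this $n-1$ times we get
$\TrR{3,\dots,n+1}Y^{[1]}=(M^\alpha)_{\overline2}$, whence (c). Using it $n$ times we get, by
induction on $p$, that $\TrR{p+1,\dots,p+n}Y^{[p]}=I^{\otimes p}\ch(\alpha)$. With $\beta$ in place
of $\alpha$, this gives (b).

Finally, $\Mb{1}\Mb{2}$ commutes with the rank-one idempotent $\eta^{-1}K$. Therefore
$\Mb{1}\Mb{2}K=Kc$ for some $c\in\cM(R,F)$. By (\ref{tr2}), $M^{\kappa_1}=\mu Ic$ and $g=\mu^2c$,
which is (d).
\Endproof

The braids $\alpha\beta^{\uparrow n}$ and $\beta\alpha^{\uparrow m}$ are conjugate. So, by (a) and
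(b), the unity and the elements $\ch(\alpha)$ span a commutative subalgebra, the {\em characteristic
subalgebra}. Let $O_k(R,F)$ be the {\em extended} QM-algebra, obtained from $\cM(R,F)$ by adjoining
$g^{-1}$. Let $\cC\subset O_k(R,F)$ be the commutative algebra generated by the characteristic
subalgebra and $g^{-1}$.

\subsection{Matrix $\star$-product and transposition}\label{subsec3.2}

Denote by $\cP$ the linear span of the matrices $M^\alpha c$ with $c\in\cC$. By lemma
\ref{lem-rules}(d), $I\in\cP$. The algebra $\cC$ acts on $\cP$ by multiplying the entries of a matrix
from the right. Since $\cC$ is commutative, we regard its elements as operators on $\cP$, and
{\em we write $cN$ as well as $Nc$ for this action}. Entries of a matrix are never multiplied by
elements of $\cC$ from the left.

Define three operators on matrices with entries in $O_k(R,F)$:
\[
xN:=M_1\TrR{2}\bigl(N_{\overline2}R_1\bigr),\qquad
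\bar xN:=M_1\TrR{2}\bigl(N_{\overline2}R_1^{-1}\bigr),\qquad
\tau N:=M_1\TrR{2}\bigl(N_{\overline2}K_1\bigr).
\]
They commute with the action of $\cC$. By lemma \ref{lem-rules}(c) they preserve $\cP$:
\begin{equation}\label{action}
xM^\alpha=M^{\alpha^{\uparrow1}\sigma_1},\qquad \bar xM^\alpha=M^{\alpha^{\uparrow1}\sigma_1^{-1}},
\qquad \tau M^\alpha=M^{\alpha^{\uparrow1}\kappa_1},\qquad
M\,\trR M^\alpha=M^{\alpha^{\uparrow1}} .
\end{equation}
Note that $xI=M$ and $\tau M=\mu^{-1}gI$.

The operator $\tau$ is the `multiplication with a transposition' of \cite{OP-BMW}. The operator $x$
is the {\em $\star$-multiplication} by $M$, that is, $M\star N=xN$. Accordingly, the {\em powers} of
the quantum matrix are $\Mp{n}:=x^nI$, and $(\Mp{n}c)\star N=c\,x^nN$ for $c\in\cC$. No other
$\star$-products occur in the theorems.

\begin{prop}\label{prop-operators}
For all $N\in\cP$,
\begin{gather}
xN-\bar xN=\lambda\,(M\,\trR N-\tau N),\label{skein}\\
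\tau^2N=gN,\qquad x\tau\bar xN=\bar x\tau xN=g\tau N,\qquad
\trR(\tau xN)=\mu^{-1}g\,\trR N.\label{oper}
\end{gather}
In particular, $x$ is invertible on $\cP$, with $x^{-1}=g^{-2}\tau\bar x\tau$.
\end{prop}

\Proof It suffices to take $N=M^\alpha$ with $\alpha\in\cW_n$. Equality (\ref{skein}) follows from
(\ref{action}) and the first relation in (\ref{bmw1}).

Put $\pi:=\kappa_{n+1}\cdots\kappa_3\kappa_2$ and $\pi':=\kappa_2\kappa_3\cdots\kappa_{n+1}$. By
(\ref{bmw1}), $\pi'\pi=\eta\kappa_2$ and $\pi\kappa_1\pi'=\kappa_{n+1}$. By (\ref{bmw2}),
\[
\sigma_j\,\kappa_{j+2}\kappa_{j+1}\kappa_j=\kappa_{j+2}\sigma_{j+1}^{-1}\kappa_j
=\kappa_{j+2}\kappa_{j+1}\kappa_j\,\sigma_{j+2},
\]
so that $\alpha\,\pi\kappa_1=\pi\kappa_1\alpha^{\uparrow2}$. Now lemma \ref{lem-rules}(a),(b) gives
\[
\eta\,\tau^2N=M^{\alpha^{\uparrow2}\pi'\pi\kappa_1}=M^{\pi\kappa_1\alpha^{\uparrow2}\pi'}
=M^{\alpha\pi\kappa_1\pi'}=M^{\alpha\kappa_{n+1}}=\eta\,gN .
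\]

Next, (\ref{bmw2}) implies $\sigma_3^{-\varepsilon}\kappa_2\sigma_1^{\varepsilon}=
\sigma_2^{\varepsilon}\,\kappa_3\kappa_2\kappa_1\,\sigma_2^{-\varepsilon}$, and $\sigma_2$ commutes
with $\alpha^{\uparrow3}$. Hence, by lemma \ref{lem-rules}(a),
\[
M^{\alpha^{\uparrow3}\sigma_3^{-\varepsilon}\kappa_2\sigma_1^{\varepsilon}}
=M^{\alpha^{\uparrow3}\kappa_3\kappa_2\kappa_1}=\tau^3N=g\tau N .
\]
The left hand side is $x\tau\bar xN$ for $\varepsilon=1$ and $\bar x\tau xN$ for $\varepsilon=-1$.

Finally, $\sigma_2\kappa_1=\sigma_1^{-1}\kappa_2\kappa_1$, and $\sigma_1$ commutes with
$\alpha^{\uparrow2}$. Therefore
\[
\trR(\tau xN)=\ch(\alpha^{\uparrow2}\sigma_2\kappa_1)
=\ch(\alpha^{\uparrow2}\kappa_2\kappa_1\sigma_1^{-1})=\mu^{-1}\trR(\tau^2N)=\mu^{-1}g\,\trR N .
\]
\Endproof

\section{Cayley--Hamilton theorems}\label{sec4}

We first derive a recursion for the wedge powers of $M$ and deduce the duality from its symmetry.
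Then we solve the recursion. The parity of $k$ matters only at the end, when the solution is
inserted into the duality.

\subsection{Basic identities}\label{subsec4.1}

Put $N_i:=i_qM^{a^{(i)}}$ for $1\leq i\leq k$, and $N_0:=N_{k+1}:=0$. Define, for $0\leq i\leq k+1$,
\begin{equation}\label{uv}
u_i:=q^{1-i}\theta_{i-1}\,N_i,\qquad v_i:=q^{i-k}\theta_{i-1}\,g^{-1}\tau N_i .
\end{equation}
Thus $u_i$ and $v_i$ vanish at both ends, $i=0$ and $i=k+1$.

\begin{prop}\label{prop-system}
There are matrices $w_0,\dots,w_k\in\cP$ such that, for $0\leq i\leq k$,
\begin{align}
gv_i-xu_i&=\theta_{i-1}\,w_i,\label{A}\\
u_{i+1}+gv_i&=\theta_i\,(q^{-1}w_i+M\e_i),\label{B}\\
u_{i+1}-xv_{i+1}&=\theta_{i+1}\,w_i.\label{C}
\end{align}
Moreover, for $1\leq i\leq k$,
\begin{equation}\label{D}
\trR u_i=\omega_i\,\e_i,\qquad \trR v_{k+1-i}=\omega_i\,\e_{k-i},\qquad
\mbox{where}\quad\omega_i:=q^{1-i}\theta_{i-1}\,i_q\neq0 .
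\end{equation}
\end{prop}

\Proof Apply the map $\alpha\mapsto M^\alpha$ to (\ref{antisym}). Since $a^{(i)}$ is an idempotent,
lemma \ref{lem-rules}(a) lets us drop the right factor $a^{(i)\uparrow1}$. By (\ref{action}) and then
(\ref{skein}),
\begin{align}
N_{i+1}&=q^{i}M\e_i-xN_i-\lambda q^{i}\theta_i^{-1}\tau N_i\label{N1}\\
&=q^{-i}M\e_i-\bar xN_i+\lambda q^{k-i}\theta_i^{-1}\tau N_i.\label{N2}
\end{align}
This holds for $i=k$ by (\ref{height}), and trivially for $i=0$. Applying $x\tau$ to (\ref{N2}) and
using (\ref{oper}), we find
\begin{equation}\label{N3}
g^{-1}x\tau N_{i+1}=q^{k-1-i}M\e_i-\tau N_i+\lambda q^{k-i}\theta_i^{-1}xN_i .
\end{equation}
In the notation (\ref{uv}), equalities (\ref{N1}) and (\ref{N3}) read
\begin{align*}
u_{i+1}&=\theta_iM\e_i-\theta_{i-1}^{-1}\bigl(q^{-1}\theta_i\,xu_i+\lambda q^{k-i}gv_i\bigr),\\
xv_{i+1}&=\theta_iM\e_i-\theta_{i-1}^{-1}\bigl(q\theta_i\,gv_i-\lambda q^{i}xu_i\bigr).
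\end{align*}
Define $w_i$ by (\ref{A}). By (\ref{theta}), the first line is (\ref{B}), and the difference of the
two lines is (\ref{C}).

The first formula in (\ref{D}) is the definition of $\e_i$. For the second one, apply $\tau$ to
(\ref{N1}) and take the $R$-trace. By (\ref{oper}) and $\trR(\tau M)=\eta g$,
\[
g^{-1}\trR(\tau N_{i+1})=\Bigl(q^i\eta-\mu^{-1}i_q-\frac{\lambda q^i\,i_q}{\theta_i}\Bigr)\e_i
=\frac{\theta_{i+1}}{\theta_i}\,(k-i)_q\,\e_i .
\]
The last step uses $q^i\eta-\mu^{-1}i_q=q^i+(k-1-i)_q$ and
\[
q^i(\theta_i-\lambda\, i_q)=1+q^k=\theta_{i+1}(k-i)_q-\theta_i(k-1-i)_q .
\]
Thus $\trR v_{i+1}=q^{i+1-k}\theta_{i+1}(k-i)_q\,\e_i$. It remains to replace $i$ by $k-i$.
\Endproof

\subsection{Duality}\label{subsec4.2}

The reflection $i\mapsto k-i$, accompanied by an exchange of $u$ and $v$, preserves (\ref{B}). It
interchanges (\ref{A}) with (\ref{C}), and the two formulas in (\ref{D}) with each other. This has
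the following consequence.

\begin{theor}\label{th-duality}
For $0\leq i\leq k$,
\begin{equation}\label{duality}
g^{i}\e_{k-i}=\e_k\e_i,\qquad g^{i}v_{k+1-i}=\e_ku_i,\qquad g^{i-1}u_{k+1-i}=\e_kv_i,\qquad
g^{i}w_{k-i}=\e_kw_i .
\end{equation}
\end{theor}

\Proof Denote the four left hand sides by $\e'_i$, $u'_i$, $v'_i$, $w'_i$; the matrices $u'_i$ and
$v'_i$ also make sense for $i=k+1$. Write (\ref{C}), (\ref{B}), (\ref{A}) with the index $k-i$ and
multiply them by $g^i$. Since $\theta_{k-j}=\theta_j$, we obtain, respectively, (\ref{A}), (\ref{B}),
(\ref{C}) with the index $i$ for the primed quantities. The second formula in (\ref{D}) says that
$\trR u'_i=\omega_i\e'_i$. Also, $u'_0=v'_0=0$ and $\e'_0=\e_k$.

All these relations are $\cC$-linear. So the differences $\hat\e_i:=\e'_i-\e_k\e_i$,
$\hat u_i:=u'_i-\e_ku_i$, $\hat v_i:=v'_i-\e_kv_i$, $\hat w_i:=w'_i-\e_kw_i$ satisfy
(\ref{A})--(\ref{C}) and $\trR\hat u_i=\omega_i\hat\e_i$.

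The differences $\hat u_i$, $\hat v_i$, $\hat\e_i$ vanish for $i=0$. Suppose that they vanish for
some $i\leq k$. Then $\hat w_i=0$ by (\ref{A}), $\hat u_{i+1}=0$ by (\ref{B}), and $\hat v_{i+1}=0$
by (\ref{C}) and the invertibility of $x$. If $i<k$, the $R$-trace of $\hat u_{i+1}$ gives
$\hat\e_{i+1}=0$. This completes the induction.
\Endproof

The first equalities in (\ref{duality}) are the reciprocal relations of \cite{OP-reciprocal}. For
$i=k$ they give
\begin{equation}\label{det}
\e_k^2=g^k .
\end{equation}

\begin{rem}{\rm
Take the flip for $F$. By (\ref{tr1}), the assignment $M\mapsto D_R^{-1}$ defines a character of
$\cM(R,F)$. It sends $\e_k$ to ${\rm rk}\,\rho_R(a^{(k)})$ and $g$ to ${\rm rk}\,K=1$, so it extends
to $O_k(R,F)$. Now (\ref{det}) gives ${\rm rk}\,\rho_R(a^{(k)})=1$. Thus, under the restrictions
(\ref{param}), the rank-one condition follows from the height condition. Whether this is so was
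asked in \cite{OP-reciprocal}, section 3.2.
}\hfill$\blacktriangleright$
\end{rem}

\subsection{Solution of the recursion}\label{subsec4.3}

The operators $x^{\pm1}$ and the elements of $\cC$ generate a commutative algebra of operators on
$\cP$. Put $y:=q^{-1}x$ and define operators $d_i$ by an expansion in powers of a formal
variable $t$:
\begin{equation}\label{series}
\sum_i d_i\,t^i:=\frac{t\,E(t)}{\Delta(t)},\qquad E(t):=\sum_{i=0}^k\e_it^i,\qquad
\Delta(t):=(1+yt)(1+gy^{-1}t).
\end{equation}
Thus $d_{-1}=d_0=0$ and
\begin{equation}\label{d-rec}
x\,(d_{i+1}+gd_{i-1})=x\e_i-(q^{-1}x^2+qg)\,d_i\qquad(0\leq i\leq k).
\end{equation}

\begin{lem}\label{lem-solution}
For $0\leq i\leq k$,
\[
u_i=(\theta_{i-1}xd_i+\theta_igd_{i-1})I,\qquad v_i=(\theta_{i-1}d_i+\theta_ixd_{i-1})I,\qquad
w_i=(g-x^2)d_iI .
\]
\end{lem}

\Proof Relations (\ref{A})--(\ref{C}) determine $w_i$, $u_{i+1}$, $v_{i+1}$ from $u_i$, $v_i$,
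$\e_i$. The proposed expressions vanish for $i=0$, so it is enough to check that they satisfy these
relations. For (\ref{A}) and (\ref{C}) this is immediate. For (\ref{B}), by (\ref{theta}) and
(\ref{d-rec}),
\[
\theta_i\,x(d_{i+1}+gd_{i-1})+(\theta_{i+1}+\theta_{i-1})\,gd_i
=\theta_i\bigl(x\e_i+q^{-1}(g-x^2)d_i\bigr).
\]
\Endproof

All three characteristic polynomials have the same shape. Given $m\geq0$ and a series
$f(t)=\sum_{j\geq 0}f_jt^j$ with coefficients in $\cC$, put
\begin{equation}\label{chi}
\chi_m[f]:=\sum_{j=0}^{2m}(-q)^j\Mp{2m-j}\epsilon_j,\qquad\mbox{where}\quad
\epsilon_j:=f_j,\quad \epsilon_{m+j}:=\epsilon_{m-j}\,g^j\quad(0\leq j\leq m).
\end{equation}
Since
\[
\frac{1-gt^2}{\Delta(t)}=\frac1{1+yt}+\frac1{1+gy^{-1}t}-1
=1+\sum_{n\geq1}\bigl((-y)^n+g^n(-y)^{-n}\bigr)t^n,
\]
the coefficient of $t^m$ in $(1-gt^2)f(t)/\Delta(t)$ equals $\sum_{j=0}^{2m}\epsilon_j(-y)^{m-j}$.
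Multiplying it by $(-qx)^m$ and applying the result to $I$, we get $\chi_m[f]$. Comparison with
(\ref{series}) now gives, for $\ell\geq1$ and for any $\gamma\in\cC$ with $\gamma^2=g$,
\begin{align}
\chi_\ell[E]&=(-qx)^{\ell}\,(d_{\ell+1}-gd_{\ell-1})I,\label{chi+}\\
\chi_{\ell-1}\bigl[E/(1-gt^2)\bigr]&=(-qx)^{\ell-1}\,d_\ell I,\label{chi-}\\
\chi_{\ell-1}\bigl[E/(1+\gamma t)\bigr]&=(-qx)^{\ell-1}\,(d_\ell-\gamma d_{\ell-1})I.\label{chi0}
\end{align}

\subsection{Even height $k=2\ell$}\label{subsec4.4}

Put $\delta:=g^{-\ell}\e_{2\ell}$. By (\ref{det}), $\delta^2=1$. For $i=\ell$ the duality
(\ref{duality}) gives $u_{\ell+1}=\delta gv_\ell$ and $w_\ell=\delta w_\ell$. Hence
\[
(1+\delta)(u_{\ell+1}-gv_\ell)=0,\qquad (1-\delta)\,w_\ell=0 .
\]
Here $\theta_{\ell+1}=\theta_{\ell-1}$, so lemma \ref{lem-solution} gives
\[
u_{\ell+1}-gv_\ell=\theta_\ell\,x\,(d_{\ell+1}-gd_{\ell-1})I,\qquad w_\ell=(g-x^2)d_\ell I .
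\]
By (\ref{chi+}) and (\ref{chi-}), the following identities hold in $O_{2\ell}(R,F)$:
\begin{equation}\label{even}
\chi_\ell[E]\,(1+\delta)=0,\qquad
\Bigl\{(\Mp{2}-gI)\star\chi_{\ell-1}\bigl[E/(1-gt^2)\bigr]\Bigr\}(1-\delta)=0 .
\end{equation}

The {\em positive} and {\em negative components} $O^\pm_{2\ell}(R,F)$ are the quotients of
$O_{2\ell}(R,F)$ by the two-sided ideals generated by $\delta\mp1$. In \cite{OP-ortho} they are
introduced under the assumption that $\delta$ is central; our argument does not need it.

\begin{theor}[Ogievetsky--Pyatov]\label{th-even}
Let $R$ be of the type $O(2\ell)$, $\ell\geq1$, with parameters obeying (\ref{param}). In
$O^+_{2\ell}(R,F)$ one has $\e_{\ell+j}=g^j\e_{\ell-j}$ for $0\leq j\leq\ell$, and
\begin{equation}\label{CH+}
\sum_{j=0}^{2\ell}(-q)^j\,\Mp{2\ell-j}\,\e_j=0 .
\end{equation}
In $O^-_{2\ell}(R,F)$ one has
\begin{equation}\label{CH-}
\bigl(\Mp{2}-gI\bigr)\star\sum_{j=0}^{2\ell-2}(-q)^j\,\Mp{2\ell-2-j}\,\epsilon_j=0,
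\end{equation}
where $\epsilon_j=\sum_{r=0}^{\lfloor j/2\rfloor}\e_{j-2r}\,g^r$ and
$\epsilon_{\ell-1+j}=\epsilon_{\ell-1-j}\,g^j$ for $0\leq j\leq\ell-1$.
\end{theor}

\Proof Pass to the quotients in (\ref{even}). For $\delta=1$, the first equality in (\ref{duality})
with $i=\ell-j$ reads $\e_{\ell+j}=g^j\e_{\ell-j}$. So $\chi_\ell[E]$ becomes the left hand side of
(\ref{CH+}). For $\delta=-1$ we get (\ref{CH-}), because the coefficient of $t^j$ in
$E(t)/(1-gt^2)$ is $\sum_r\e_{j-2r}g^r$.
\Endproof

\subsection{Odd height $k=2\ell-1$}\label{subsec4.5}

Put $\gamma=g^{1/2}:=g^{1-\ell}\e_{2\ell-1}$. By (\ref{det}), $\gamma^2=g$. For $i=\ell$ the duality
(\ref{duality}) gives $u_\ell=\gamma v_\ell$. This time $\theta_{\ell-1}=\theta_\ell$, so by lemma
\ref{lem-solution}
\begin{equation}\label{odd}
0=\theta_\ell^{-1}(u_\ell-\gamma v_\ell)
=\bigl(xd_\ell+gd_{\ell-1}-\gamma d_\ell-\gamma xd_{\ell-1}\bigr)I
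=(x-\gamma)(d_\ell-\gamma d_{\ell-1})I .
\end{equation}

\begin{theor}[Ogievetsky--Pyatov]\label{th-odd}
Let $R$ be of the type $O(2\ell-1)$, $\ell\geq2$, with parameters obeying (\ref{param}). In
$O_{2\ell-1}(R,F)$ one has
\begin{equation}\label{CH0}
\bigl(M-g^{1/2}I\bigr)\star\sum_{j=0}^{2\ell-2}(-q)^j\,\Mp{2\ell-2-j}\,\epsilon_j=0,
\end{equation}
where $\epsilon_j=\sum_{r=0}^{j}\e_{j-r}\,(-g^{1/2})^r$ and
$\epsilon_{\ell-1+j}=\epsilon_{\ell-1-j}\,g^j$ for $0\leq j\leq\ell-1$.
\end{theor}

\Proof Apply $(-qx)^{\ell-1}$ to (\ref{odd}) and use (\ref{chi0}). The coefficient of $t^j$ in
$E(t)/(1+\gamma t)$ is $\sum_r\e_{j-r}(-\gamma)^r$, so the result is (\ref{CH0}).
\Endproof

\end{document}
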